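\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A sharp weak Harnack inequality]{A sharp weak Harnack inequality for anisotropic generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the isotropic case, the condition (A1) implies the weak Harnack inequality for energies with generalized Orlicz growth. We find the form which this inequality takes for arbitrary anisotropy, with measurable coefficients and no bound on the gap between the growth exponents. The logarithm of the quotient of two values is replaced by a distance computed from the level sets of the integrand. The estimate contains the iterated logarithm $\log^*$ of the eccentricity of these sets. We show that this term is optimal in dimensions $n\ge3$, and that it can be removed in the plane and for autonomous energies.
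\end{abstract}

\maketitle

\section{Introduction}

Our topic is the regularity theory of variational integrals with generalized Orlicz growth. For isotropic energies $\int\varphi(x,|\nabla u|)\,dx$, this theory rests on the weak Harnack inequality
\begin{equation}\label{eq:classical}
\Big(\fint_{B_r}u^\epsilon\,dx\Big)^{1/\epsilon}\le C\Big(\essinf_{B_r}u+r\Big)
\end{equation}
for non-negative superminimizers. It is known for Orlicz growth \cite{Lie91}, for double phase growth \cite{BarCM15}, and in general under the condition (A1) and its variants \cite{BenHHK21,HarHT17,SavSY}. H\"ast\"o \cite{Has23} showed that (A1) is also the natural assumption for anisotropic energies
\[
\int_\Omega\Phi(x,\nabla u)\,dx,
\]
such as the directional double phase energy with integrand $|\xi|^p+a(x)|\xi_1|^q$. There is an extensive existence theory in this setting \cite{ChlGSW21}, and local boundedness has been studied \cite{Cia00,Gia87}. The finer regularity theory of \cite{HasO22} requires $\Phi$ to be comparable to an isotropic function. Harnack inequalities in intrinsic geometries are available for certain equations with a power $p_i$ in each coordinate direction, see \cite{ByuK,CiaGS} and their references. To our knowledge, no counterpart of \eqref{eq:classical} has been found for general anisotropy.

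We prove such an inequality and show that it is optimal. Let $\Psi$ be a function of $\xi$ alone which describes the growth of $\Phi$ in a ball, and set
\[
\psi(t):=\max_{|\xi|\le t}\Psi(\xi)\qquad\text{and}\qquad K_t:=\{\Psi\le\psi(t)\}.
\]
Thus $K_t$ is the sublevel set with inradius $t$. We denote its Minkowski functional by $\|\cdot\|_t$ and its eccentricity, the quotient of circumradius and inradius, by $\kappa(t)$. The \emph{Harnack distance} of two levels $0<a<b$ is
\[
D(a,b):=\inf_\nu\Big(\int_a^b\|\nu(t)\|_t\,dt+\Var\nu\Big),
\]
where $\nu:[a,b]\to S^{n-1}$ runs through step functions and $\Var\nu$ is the sum of the lengths of the jumps. We set $D(a,b):=0$ if $b\le a$. For isotropic $\Psi$ we have $D(a,b)=\log\frac ba$. Finally, $\log^*t$ is the least $k\ge1$ such that $k$ applications of $\log$ bring $t\ge1$ to a value at most $1$.

Throughout, $n\ge2$ and the integrands are even and convex with growth between two powers $1<p\le q<\infty$ (Definition~\ref{def:growth}). The control assumption below (Definition~\ref{def:control}) is exactly what (A1) provides: under (A0) and (A1) it holds in a ball $B$ with $\Psi=\Phi_B^+$ whenever $1\le\psi(a)\le\psi(b)\le\frac1{|B|}$. If $\frac1L\Psi\le\Phi\le\Psi$, then it holds for all $a$ and $b$.

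\begin{theorem}\label{thm:main}
Suppose that $\Psi$ controls $\Phi$ in $B_{10r}$ on the interval $[a,b]$. Let $u\ge0$ be a superminimizer in $B_{10r}$ with $\essinf_{B_r}u\le ra$. Then
\begin{equation}\label{eq:main}
\fint_{B_r}\exp\Big(c\,D\big(a,\min\{\tfrac ur,b\}\big)\Big)\,dx\le C^{\log^*\kappa(a)}.
\end{equation}
If $n=2$, or if $\Phi$ is independent of $x$, then the right-hand side can be replaced by $C$. If $n=2$ and $u$ is a minimizer, then
\[
D\Big(a,\min\big\{\tfrac1r\esssup_{B_r}u,\,b\big\}\Big)\le C.
\]
The constants $c,C>0$ depend only on $n$, $p$, $q$ and $L$.
\end{theorem}

Under (A0) and (A1) the exponent in \eqref{eq:main} is at most $C\log^*\frac1r$. Neither the distance nor the iterated logarithm is an artifact of the proof.

\begin{theorem}\label{thm:sharp}
\textup{(1)} For every $\Psi$ and $0<a<b$ there are a unit vector $\nu$ and a minimizer $u\ge0$ of the $\Psi$-energy in $B_1$ such that $u\ge b\,x\cdot\nu$ in $B_1$ and $u\le2a$ where $x\cdot\nu<-CD(a,b)$.

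\textup{(2)} Let $n\ge3$. There are integrands $\frac1L\Psi\le\Phi\le\Psi$ with $D(a,1)\ge c\log^*\frac1a$ for small $a$, and a non-negative Lipschitz minimizer of the $\Phi$-energy in $B_1$ which vanishes exactly on $\{x_1=x_2=0\}$.
\end{theorem}

By (1), levels which are close in the distance $D$ cannot be separated by any Harnack inequality on balls. For the minimizer in (2), the left-hand side of \eqref{eq:main} tends to infinity as $a\to0$ and is at least $c\exp(c\log^*\kappa(a))$, since $\kappa(a)\le\kappa(1)/a$. Thus a bounded measurable change of the integrand can affect the form of the inequality, and not just its constants. The same is true of the strong minimum principle, which says that a non-negative superminimizer in a domain is either zero or locally bounded away from zero.

\begin{corollary}\label{cor:smp}
\textup{(1)} The strong minimum principle holds for all $\Phi$ with $\frac1L\Psi\le\Phi\le\Psi$ if
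\[
\limsup_{a\to0}\frac{D(a,1)}{\log^*(1/a)}=\infty .
\]
For $n\ge3$ it is not enough that the lower limit is positive. For $n=2$ it is enough that $D(a,1)\to\infty$.

\textup{(2)} Inequality \eqref{eq:classical} without the term $r$ holds, with some $\epsilon$ and $C$, for all $r$ and all non-negative superminimizers of the $\Psi$-energy in $B_{10r}$ if and only if $\kappa$ is bounded.
\end{corollary}

The idea of writing Harnack's inequality as a bound for an integral over levels is due to Julin \cite{Jul15}, who considered equations with a non-homogeneous drift. Criteria for the strong minimum principle were given by Cellina \cite{Cel02} for radial autonomous integrands and by Bertone, Cellina and Marchini \cite{BerCM06} for orthotropic autonomous equations. We use Moser's logarithmic test function \cite{Mos61} and De Giorgi's iteration. The main difficulty is that the shape of $K_t$ changes from one level to the next, so there is no fixed family of sets on which to run a covering argument. Instead, we move the sublevel sets of $u$ along paths whose time parameter is the level.

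Section~\ref{sect:distance} relates $D$ to these paths. Section~\ref{sect:conditions} contains the assumptions and the basic estimates. Theorem~\ref{thm:main} is proved in Sections~\ref{sect:spreading} and~\ref{sect:harnack}, and the other two results in Section~\ref{sect:optimality}.

\section{Level sets and the Harnack distance}\label{sect:distance}

Background on generalized Orlicz spaces can be found in \cite{ChlGSW21,HarH19}. We fix $1<p\le q$ and $L\ge1$. The positive constants $c$ and $C$, and those implicit in $\approx$, depend only on $n,p,q,L$ and may change from line to line. The Minkowski functional of a symmetric convex body $K$ is denoted by $\|\cdot\|_K$. It is the support function of the polar body $K^\circ$.

\begin{definition}\label{def:growth}
A \emph{growth function} is an even convex function $\Psi:\Rn\to[0,\infty)$ which vanishes only at $0$ and satisfies
\[
\tfrac1L\lambda^p\,\Psi(\xi)\le\Psi(\lambda\xi)\le L\lambda^q\,\Psi(\xi)\qquad\text{for }\lambda\ge1.
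\]
We always assume that $\Psi$ and $\Phi(x,\cdot)$ are growth functions and that $\Phi(\cdot,\xi)$ is measurable.
\end{definition}

These inequalities are the usual conditions (aInc)$_p$ and (aDec)$_q$, and $\psi$ inherits them. We normalize the norms $\|\cdot\|_t$ by setting
\[
\omega_t(\xi):=t\|\xi\|_t\qquad\text{and}\qquad Q_t:=tK_t^\circ .
\]
Then $\omega_t$ is the support function of $Q_t$, we have $B_{1/\kappa(t)}\subset Q_t\subset\overline B_1$, and $Q_t$ contains a unit vector. Convexity gives $K_t\subset K_{\lambda t}\subset L\lambda^qK_t$ for $\lambda\ge1$, that is,
\begin{equation}\label{eq:Q}
\tfrac1L\lambda^{1-q}Q_t\subset Q_{\lambda t}\subset\lambda Q_t.
\end{equation}

\begin{example}
The definition gives
\[
\int_a^b\frac{dt}{t\kappa(t)}\le D(a,b)\le\min_{|\nu|=1}\int_a^b\|\nu\|_t\,dt,
\]
with equality when all the sets $K_t$ are longest in the same direction. This is the case for $|\xi|^p+|\xi_1|^p\log^\gamma(e+|\xi_1|)$, $\gamma>0$, where $\kappa(t)\approx\log^{\gamma/p}(e+t)$. It is also the case for $|\xi|^p+|\xi_1|^q$, $q>p$, where $\kappa(t)\approx1+t^{q/p-1}$. In the latter example $D(a,b)\le Ca^{1-q/p}$ for all $b$. So Theorem~\ref{thm:sharp}(1) rules out any Harnack inequality on balls at large levels.
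\end{example}

By restricting, extending and concatenating step functions, we find for $a\le s\le t\le b$ that
\begin{equation}\label{eq:D}
\begin{gathered}
D(s,t)\le D(a,b)\le D(s,t)+\log\tfrac sa+\log\tfrac bt,\\
D(a,b)\le D(a,s)+D(s,b)+2.
\end{gathered}
\end{equation}
In particular, $D$ is continuous. We call $[s,t]$ a \emph{block} if $D(s,t)\ge1$; then $t>2s$. If $D(s,t)\ge3N$, then $[s,t]$ can be divided into $N$ blocks, by cutting off $N-1$ intervals with $D=1$.

\begin{definition}
A \emph{$\theta$-path} is a continuous piecewise affine map $z:[s,t]\to\Rn$ with $z'(\tau)\in\theta K_\tau^\circ$ for a.e.\ $\tau$.
\end{definition}

The next lemma explains the definition of $D$.

\begin{lemma}\label{lem:reach}
If $[s,t]$ is a block and $|h|\le\frac14$, then there is a $1$-path $z:[s,t]\to\overline B_1$ from $0$ to $h$.
\end{lemma}

\begin{proof}
Choose $s=t_0<\dots<t_N=t$ with $\psi(t_k)\le2\psi(t_{k-1})$. Then $\|\cdot\|_{t_k}\le\|\cdot\|_\tau\le2\|\cdot\|_{t_k}$ for $\tau\in[t_{k-1},t_k]$. Let $\Delta_k:=t_k-t_{k-1}$ and define compact convex sets by
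\[
G_0:=\{0\},\qquad G_k:=(G_{k-1}+\Delta_kK_{t_k}^\circ)\cap\overline B_1 .
\]
Every point of $G_N$ is the endpoint of a path of the required kind. The support function of an intersection is the infimal convolution of the support functions. Hence the support function of $G_N$ at a unit vector $\nu_{N+1}$ equals
\[
\inf_{\nu_1,\dots,\nu_N\in\Rn}\sum_{k=1}^N\big(\Delta_k\|\nu_k\|_{t_k}+|\nu_{k+1}-\nu_k|\big).
\]
Suppose that one of these sums is less than $\frac14$. Then $|\nu_k|\ge\frac34$ for all $k$, and normalizing the vectors multiplies the sum by at most $\frac43$. This gives $D(s,t)\le2\cdot\frac43\cdot\frac14<1$, a contradiction. Thus $\overline B_{1/4}\subset G_N$.
\end{proof}

Dividing a curve into $N$ arcs of equal length and using one block for each arc, we obtain the following.

\begin{corollary}\label{cor:follow}
Let $D(s,t)\ge3N$ and let $\Gamma$ be a curve of length $\ell$. There is a $\frac{4\ell}N$-path $z$ on $[s,t]$ with the same endpoints as $\Gamma$ such that $|z-\Gamma|\le\frac{5\ell}N$ for a suitable parametrization of $\Gamma$.
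\end{corollary}

\section{The assumptions and basic estimates}\label{sect:conditions}

\begin{definition}\label{def:control}
We say that $\Psi$ \emph{controls} $\Phi$ in $B$ on $[a,b]\subset(0,\infty)$ if, for a.e.\ $x\in B$ and all $t\in[a,b]$,
\[
\Phi(x,\cdot)\le\Psi\qquad\text{and}\qquad\{\Phi(x,\cdot)\le\psi(t)\}\subset LK_t .
\]
\end{definition}

Let us compare this with the conditions of \cite{Has23}. Denote by $\Phi_B^+$ and $\Phi_B^-$ the essential supremum and infimum of $\Phi$ over $x\in B$. Condition (A0) asks that $\Phi(x,\xi)$ be comparable to $1$ when $|\xi|=1$. It makes $\Psi:=\Phi_B^+$ a growth function. Condition (A1) gives $\beta>0$ such that, for balls with $|B|\le1$,
\[
\Phi_B^+(\beta\xi)\le\Phi_B^-(\xi)+1\qquad\text{if }\Phi_B^-(\xi)\le\tfrac1{|B|}.
\]
Suppose that $1\le\psi(t)\le\frac1{|B|}$ and $\Phi(x,\xi)\le\psi(t)$. For $x$ outside a null set we obtain $\Psi(\beta\xi)\le2\psi(t)$, first for rational $\xi$ and then by continuity. So $\xi\in\frac2\beta K_t$, and $\Phi_B^+$ controls $\Phi$ on this range of levels. Moreover, $\kappa(t)\le C|B|^{-1/p}$ there, with $C$ depending also on (A0).

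\begin{definition}
A function $u\in W^{1,1}_{\rm loc}(\Omega)$ with $\Phi(\cdot,\nabla u)\in L^1_{\rm loc}(\Omega)$ is a \emph{minimizer} if
\[
\int_{\{\varphi\ne0\}}\Phi(x,\nabla u)\,dx\le\int_{\{\varphi\ne0\}}\Phi(x,\nabla u+\nabla\varphi)\,dx
\]
for all compactly supported $\varphi\in W^{1,1}(\Omega)$. It is a \emph{superminimizer} if this holds for all such $\varphi\ge0$.
\end{definition}

Passing to $u(rx)/r$, we may assume that $r=1$ in Theorem~\ref{thm:main}. Until the end of Section~\ref{sect:harnack}, $u\ge0$ is a superminimizer in $B_9$ and $\Psi$ controls $\Phi$ on $[a,b]$. Unless otherwise stated, levels belong to $[a,2^{n+1}b]$. For such levels, control and convexity give
\begin{equation}\label{eq:control}
\|\xi\|_t\le C\Big(1+\frac{\Phi(x,\xi)}{\psi(t)}\Big).
\end{equation}
We use the precise representative of $u$. It is absolutely continuous on almost every line of a given direction, and it agrees with the trace of $u$ on hyperplanes \cite{EvaG15}. Let $E_t$ be the set of Lebesgue points at which $u<t$. We also set
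\[
\alpha:=\frac{p-1}2\qquad\text{and}\qquad Y(R,\lambda):=\int_{B_R}\min\{1,\tfrac u\lambda\}^\alpha\,dx .
\]

We start with a logarithmic Caccioppoli inequality in which the cut-off function may depend on the level. Given arbitrary $0<s\le t$, we write
\[
\bar u:=\max\{u,s\}\qquad\text{and}\qquad \mathcal E:=\frac{\Phi(x,\nabla u)}{\psi(\bar u)}.
\]

\begin{lemma}\label{lem:cacc}
Let $w\ge0$ be Lipschitz with compact support in $B_9\times[s,t]$, and let $m\ge0$ be a bounded Borel function such that
\[
\omega_\tau\big(\nabla_xw(x,\tau')\big)\le(\tau'/\tau)^\alpha\,m(x,\tau)\qquad\text{for }s\le\tau\le\tau'\le t.
\]
Then, for every measurable $\epsilon:B_9\to(0,1]$,
\[
\int_{E_t}w(x,\bar u)\,\mathcal E\,dx\le C\int_{E_t}m(x,\bar u)\big(\epsilon\,\mathcal E+\epsilon^{1-q}\big)\,dx .
\]
\end{lemma}

\begin{proof}
With $\bar\tau:=\max\{\tau,s\}$, define
\[
\varphi(x):=\int_{\min\{u(x),t\}}^t\frac{w(x,\bar\tau)}{\psi(\bar\tau)}\,d\tau .
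\]
In $E_t$ we have $\nabla\varphi=-g\nabla u+W$, where $g:=w(x,\bar u)/\psi(\bar u)$ and $W:=\int_u^t\nabla_xw(x,\bar\tau)\psi(\bar\tau)^{-1}d\tau$. Since $\alpha-p<-1$,
\[
\psi(\bar u)\|W\|_{\bar u}\le L\,\frac{m(x,\bar u)}{\bar u}\int_u^t\Big(\frac{\bar\tau}{\bar u}\Big)^{\alpha-p}d\tau\le Cm(x,\bar u).
\]
Let $\Phi'(v)$ be the one-sided derivative of $\Phi(x,\cdot)$ at $\nabla u$ in the direction $v$. It is sublinear in $v$. Testing with small multiples of $\varphi$, we get $\int\Phi'(\nabla\varphi)\,dx\ge0$ by monotone convergence. By convexity, $\Phi'(-\nabla u)\le-\Phi(x,\nabla u)$. Where $W\ne0$, we take $\mu:=\epsilon\|W\|_{\bar u}$ and estimate
\[
\Phi'(W)\le\mu\,\Phi\big(x,\nabla u+\tfrac W\mu\big)\le C\mu\big(\Phi(x,\nabla u)+\Psi(\tfrac W\mu)\big)\le C\mu\,\psi(\bar u)(\mathcal E+\epsilon^{-q}).
\]
The claim follows from these inequalities.
\end{proof}

Suppose that $0\le\zeta\le1$ is a Lipschitz cut-off function with $\omega_\tau(\nabla\zeta)\le\frac1d$ for $\tau\in[s,t]$, where $d\le1$. For $\lambda\in[s,t]$, we choose $w=\zeta^q\min\{1,\frac\tau\lambda\}^\alpha$, $m=\frac qd\zeta^{q-1}\min\{1,\frac\tau\lambda\}^\alpha$ and $\epsilon=cd\zeta$ on $\{\zeta>0\}$. Absorbing one term, we obtain
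\begin{equation}\label{eq:log}
\int_{E_t\cap\{\bar u\ge\lambda\}}\zeta^q(1+\mathcal E)\,dx\le\frac C{d^q}\int_{E_t\cap\{\zeta>0\}}\min\{1,\tfrac{\bar u}\lambda\}^\alpha\,dx .
\end{equation}
The first consequence is De Giorgi's lemma in the sets $Q_t$. It uses the superminimizing property only near $y+\delta Q_t$.

\begin{lemma}\label{lem:density}
If $y\in E_t\cap B_3$ and $0<\delta\le1$, then $|E_{2t}\cap(y+\delta Q_t)|\ge c\,\delta^{nq}|Q_t|$.
\end{lemma}

\begin{proof}
Let $k_j:=(1+2^{-j})t$, $U_j:=y+\frac12(1+2^{-j})\delta Q_t$ and $A_j:=E_{k_j}\cap U_j$. Choose a cut-off function $\zeta$ between $U_{j+1}$ and $U_j$ with $\omega_t(\nabla\zeta)\le C2^j/\delta$, and set $f:=\zeta^q(k_j-u)_+/t$. We use \eqref{eq:log} with all three levels equal to $k_j$. Together with \eqref{eq:Q} and \eqref{eq:control}, it gives
\[
|Q_t|^{1/n}\|f\|_{L^{n/(n-1)}}\le C\int\omega_t(\nabla f)\,dx\le C(2^j/\delta)^q|A_j| .
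\]
The first step is Sobolev's inequality after a linear map taking the John ellipsoid of $Q_t$ to a ball. So $y_j:=|A_j|/|Q_t|$ satisfies $y_{j+1}\le(C2^{(q+1)j}\delta^{-q}y_j)^{n/(n-1)}$. If $y_0\le c\delta^{nq}$, then $y_j\to0$. In that case $u\ge t$ a.e.\ near $y$, contrary to $y\in E_t$.
\end{proof}

The second consequence is that most translates of a slow path do not leave the growing sublevel sets.

\begin{lemma}\label{lem:chain}
Let $z:[s,t]\to\overline B_\ell$ be a $\theta$-path, $0<d\le1$ and $R+\ell+d\le8$. There is a set $X$ with
\[
|X|\le C\theta d^{-q}\,Y(R+\ell+d,s)
\]
such that, for $x\in B_R\setminus X$ and $s\le\tau\le\tau'\le t$,
\[
u(x+z(\tau))\le\tau\quad\Longrightarrow\quad u(x+z(\tau'))<2\tau' .
\]
\end{lemma}

\begin{proof}
For a.e.\ $x$, the function $v(\tau):=u(x+z(\tau))$ is absolutely continuous, and $F:=\min\{2,\max\{1,v/\tau\}\}$ satisfies
\[
F'(\tau)\le\tfrac\theta\tau\,\|\nabla u(x+z(\tau))\|_\tau\,\chi_{\{\tau<v<2\tau\}} .
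\]
If the implication fails, then $\int_s^t(F')_+\,d\tau\ge1$. We integrate over $x$ and use Fubini's theorem and \eqref{eq:control} to get
\[
|X|\le C\theta\int_{B_{R+\ell}\cap\{s<u<2t\}}\Big(1+\frac{\Phi(x,\nabla u)}{\psi(u)}\Big)dx .
\]
Now apply \eqref{eq:log} on the interval $[s',2t]$ with $\lambda=s$, and let $s'\to0$.
\end{proof}

\section{Spreading of sublevel sets}\label{sect:spreading}

In this section we show that a sublevel set of measure $e^{-M/5}$ grows to measure $M^{-C}$ within a bounded Harnack distance. This is the source of the iterated logarithm. Here $M$ is an integer larger than a constant depending on $n,p,q,L$, and
\[
\delta:=M^{-2},\qquad\theta:=c\,\delta^q
\]
with a sufficiently small $c$.

The exceptional set of Lemma~\ref{lem:chain} is too large for this purpose. We obtain an exponentially small error by moving a weight along the path.

\begin{lemma}\label{lem:transport}
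Let $H\subset B_{1/M}$ be a symmetric convex body which contains $\delta Q_\tau$ for all $\tau\in[s,t]$, and set $\eta:=|H|^{-1}(e^{-\|\cdot\|_H}-e^{-M})_+$. If $z:[s,t]\to\overline B_1$ is a $\theta$-path with $z(s)=0$, then
\[
\int_{E_t}\eta(x-y-z(t))\,dx\ge\frac12\int_{E_s}\eta(x-y)\,dx-\varrho(y)\qquad\text{for }y\in B_2,
\]
where $\varrho\ge0$ and $\int\varrho\,dy\le Ce^{-M/2}$.
\end{lemma}

\begin{proof}
Extend $z$ by zero to $[0,s]$. Let $\eta_1:=|H|^{-1}\min\{e^{-\|\cdot\|_H},e^{-M}\}$, so that $\eta+\eta_1=|H|^{-1}e^{-\|\cdot\|_H}$ and $\int\eta_1\,dx\le Ce^{-M/2}$. Write $w(x,\tau):=\eta(x-y-z(\tau))$, define $w_1$ from $\eta_1$ in the same way, and set
\[
I:=\int_{E_t}w(x,u)\,dx,\qquad\varrho(y):=\int_{E_t\cap B_4}w_1(x,u)(1+\mathcal E)\,dx .
\]
The bound for $\int\varrho\,dy$ follows from Fubini's theorem and \eqref{eq:log} with $\lambda=s$.

For $s\le\tau\le\tau'\le t$ we have $\omega_\tau(\nabla\eta)\le\frac1\delta(\eta+\eta_1)$ and $\|z(\tau')-z(\tau)\|_H\le\frac\theta\delta\log\frac{\tau'}\tau$. Since $\frac\theta\delta\le\alpha$, Lemma~\ref{lem:cacc} applies with $m=\frac1\delta(w+w_1)\chi_{B_4}$. Choosing $\epsilon=c\delta$ and absorbing, we find that
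\begin{equation}\label{eq:moving}
\int_{E_t}w(x,u)(1+\mathcal E)\,dx\le C\delta^{-q}(I+\varrho(y)).
\end{equation}
The vector field $\int_{\min\{u(x),t\}}^tw(x,\tau)z'(\tau)\,d\tau$ has compact support, so its divergence has integral zero. As $\nabla_xw\cdot z'=-\partial_\tau w$, this means that
\[
\int_{E_t}w(x,t)\,dx=\int_{E_t}w(x,u)\big(1-z'(u)\cdot\nabla u\big)\,dx .
\]
By \eqref{eq:control}, $|z'(u)\cdot\nabla u|\le C\theta(1+\mathcal E)$. By \eqref{eq:moving} and the choice of $\theta$, the right-hand side is therefore at least $\frac12I-\varrho(y)$. Finally, $I\ge\int_{E_s}\eta(x-y)\,dx$.
\end{proof}

We next spread the sublevel set in one prescribed direction. Denote by $\mu_h$ the uniform probability measure on the segment $[0,h]$.

\begin{lemma}\label{lem:direction}
Let $[s,t]\subset[a,b]$ be a block and $|\nu|=1$. Let $f\le e^{M/4}$ be a probability density which vanishes outside $E_s\cap B_2$. Then there are a vector $h$ with $h\cdot\nu\ge M^{-C}$ and a probability measure $\mu'$ such that $\mu:=\mu'*\mu_h$ is supported in $B_{C/M}$ and
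\[
\int_{E_{2t}}f*\mu\,dx\ge M^{-C}.
\]
\end{lemma}

\begin{proof}
We denote the uniform probability measure on a symmetric convex body $G$ by $\mathcal U_G$, and note that
\begin{equation}\label{eq:factor}
\mathcal U_G\le2^n\,\mathcal U_{2G}*\mu_h\qquad\text{for }h\in G.
\end{equation}
Suppose first that $\omega_\tau(\nu)\ge M^{-2}$ for some $\tau\in[s,t]$. Then $G:=\delta Q_\tau$ contains a vector $h$ with $h\cdot\nu\ge M^{-4}$, and the claim follows from \eqref{eq:factor} and Lemma~\ref{lem:density}.

Assume from now on that $\omega_\tau(\nu)<M^{-2}$ on $[s,t]$. Let $z$ be the path from Lemma~\ref{lem:reach} which ends at $\nu/4$. Choose $s=t_0<\dots<t_M\le t$ with $z(t_i)\cdot\nu=\frac i{4M}$, and set $s_i:=2^nt_i$. Since $|z'(\tau)\cdot\nu|\le M^{-2}/\tau$, we have
\begin{equation}\label{eq:gain}
s_i<t_{i+1}\qquad\text{and}\qquad(z(t_{i+1})-z(s_i))\cdot\nu\ge\tfrac1{8M}\qquad\text{for }i<M.
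\end{equation}
Define an increasing sequence of convex bodies by
\[
H_i:=2^n\delta\;\overline{\operatorname{conv}}\bigcup_{s\le\tau\le t_i}Q_\tau .
\]

\textbf{Step 1: density in $H_i$.} We show that, with $\gamma:=M^{-C}$,
\begin{equation}\label{eq:hull}
|E_{s_i}\cap(y+H_i)|\ge\gamma|H_i|\qquad\text{for }y\in E_s\cap B_2\text{ and }i<M .
\end{equation}
By nearly maximizing the determinant, we find $\tau_1\le\dots\le\tau_n$ in $[s,t_i]$ and $h_k\in\delta Q_{\tau_k}$ with $|\det(h_1,\dots,h_n)|\ge c|H_i|$. Let $Z_k$ be independent random vectors, uniformly distributed in $\delta Q_{2^{k-1}\tau_k}$. By \eqref{eq:Q}, this set contains $ch_k$, and $Z:=Z_1+\dots+Z_n$ lies in $H_i$. By \eqref{eq:factor}, the density of $Z$ is at most $C/|H_i|$. On the other hand, $n$ successive applications of Lemma~\ref{lem:density} show that $y+Z\in E_{2^n\tau_n}$ with probability at least $(c\delta^{nq})^n$. This proves \eqref{eq:hull}.

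\textbf{Step 2: density in $H_{i+1}$.} Let $F$ be the set of $y\in E_s\cap B_2$ such that
\[
|E_{s_i}\cap(y+3H_{i+1})|\le\tfrac\gamma2|H_{i+1}|\qquad\text{for all }i<M .
\]
For each $i\le M$, take a maximal set $F_i\subset F$ for which the bodies $y+H_i$, $y\in F_i$, are disjoint. Set $V_i:=\#F_i\,|H_i|$. By maximality, $F\subset F_i+2H_i$, and so $F_i+H_i\subset F_{i+1}+3H_{i+1}$. With \eqref{eq:hull}, this gives
\[
\gamma V_i\le|E_{s_i}\cap(F_i+H_i)|\le\tfrac\gamma2V_{i+1}.
\]
Hence $|F|\le2^nV_0\le2^{n-M}|B_3|$, and $\int_Ff\,dy\le\frac12$. Consequently there is $i<M$ such that, with $H:=H_{i+1}$,
\[
\int f(y)\,\frac{|E_{s_i}\cap(y+3H)|}{|H|}\,dy\ge\frac\gamma{4M}.
\]

\textbf{Step 3: transport.} Let $\eta$ be the weight of Lemma~\ref{lem:transport} for this $H$. It is at least $c/|H|$ on $3H$, its support lies in $B_{C/M}$, and $\int\eta\,dx\approx1$. For $\lambda\in[0,1]$, apply that lemma on $[s_i,t_{i+1}]$ to the path $\lambda\theta(z-z(s_i))$, and integrate with respect to $f(y)\,dy\,d\lambda$. With $h:=\theta(z(t_{i+1})-z(s_i))$, we obtain
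\[
\int_{E_t}f*\eta*\mu_h\,dx\ge\frac{c\gamma}M-Ce^{M/4}e^{-M/2}\ge M^{-C}.
\]
By \eqref{eq:gain}, $h\cdot\nu\ge M^{-C}$. We take for $\mu'$ the normalization of $\eta\,dx$.
\end{proof}

\begin{proposition}\label{prop:tower}
Let $[s,t]\subset[a,b]$ with $D(s,t)\ge6n$, and let $R+\frac CM\le2$. If $|E_s\cap B_R|\ge e^{-M/5}$, then $|E_t\cap B_{R+C/M}|\ge M^{-C}$.
\end{proposition}

\begin{proof}
Divide $[s,t]$ into $2n$ blocks and denote the first, third, etc.\ by $[s_k,t_k]$, $k=1,\dots,n$. Then $2t_k\le s_{k+1}$ and $2t_n\le t$. Let $f_0$ be the uniform density on $E_s\cap B_R$. Given $f_{k-1}$, apply Lemma~\ref{lem:direction} on $[s_k,t_k]$ with $\nu$ orthogonal to $h_1,\dots,h_{k-1}$. This yields a vector $h_k$ and a measure $\mu^k$. Let $f_k$ be the normalized restriction of $f_{k-1}*\mu^k$ to $E_{2t_k}$. Then
\[
f_k\le M^{kC}f_0*\mu^1*\dots*\mu^k\le M^{nC}e^{M/5}\le e^{M/4},
\]
so the construction can be continued. The choice of the directions gives $|\det(h_1,\dots,h_n)|\ge M^{-nC}$. Thus $\mu_{h_1}*\dots*\mu_{h_n}$ has density at most $M^{nC}$, and $f_n\le M^{2nC}$. The claim follows, since $f_n$ is a probability density which vanishes outside $E_t\cap B_{R+nC/M}$.
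\end{proof}

\section{The weak Harnack inequality}\label{sect:harnack}

We now assume the hypotheses of Theorem~\ref{thm:main} with $r=1$. Set $\Lambda:=1$ if $n=2$ or $\Phi$ is independent of $x$, and $\Lambda:=\log^*\kappa(a)$ otherwise. We first pass from a small infimum to a large sublevel set.

\begin{proposition}\label{prop:point}
If $s\le b$ and $D(a,s)\ge C\Lambda$, then $|E_s\cap B_2|\ge c_0$, where $c_0=c_0(n,p,q,L)>0$.
\end{proposition}

\begin{proof}
Fix a point $y\in E_{2a}\cap B_1$.

\textbf{Case 1: general $\Phi$.} By Lemma~\ref{lem:density}, $|E_{4a}\cap B_{3/2}|\ge c\kappa(a)^{-n}\ge e^{-M_0/5}$ for an integer $M_0\le C\log(2\kappa(a))$. We apply Proposition~\ref{prop:tower} repeatedly, with $M_{j+1}:=\lceil5C\log M_j\rceil$, as long as $M_j$ exceeds a large constant $M_*$. Then $M_{j+1}\le\frac12M_j$, so the radii increase by at most $2C/M_*\le\frac12$ in total. Two consecutive steps replace $M$ by at most $\log M$, so there are at most $C\log^*\kappa(a)$ steps. By \eqref{eq:D}, the interval $[4a,s]$ has room for them. We end with $|E_s\cap B_2|\ge e^{-M_*/5}$.

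\textbf{Case 2: $n=2$.} Let $N$ be a large constant. By Corollary~\ref{cor:follow}, there is a $\frac CN$-path $z:[2a,\frac s2]\to B_4$ which first traces a closed loop close to the circle $\partial B_3$ and then ends at $0$. The set $X$ from Lemma~\ref{lem:chain} has measure at most $\frac12|B_1|$. Suppose that $x\in B_1\setminus X$ and $u(x)\ge s$. Then $u>2a$ on the translate of the loop by $x$, which is a closed polygon winding around $B_1$. Let $G$ be the component of its complement which contains $B_1$. The function $\varphi:=(2a-u)_+\chi_G$ belongs to $W^{1,1}$, since its traces on $\partial G$ vanish. Testing with $\varphi$ gives $\nabla\varphi=0$, so $u\ge2a$ a.e.\ in $B_1$. This is a contradiction, and hence $u<s$ in $B_1\setminus X$.

\textbf{Case 3: $\Phi$ is independent of $x$.} Now translates of $u$ are superminimizers. So is the minimum of two superminimizers $v_1$ and $v_2$: given a competitor $v\ge\min\{v_1,v_2\}$, compare $v_1$ with $\max\{v_1,\min\{v,v_2\}\}$ and $v_2$ with $\max\{v_2,v\}$, and add the inequalities.

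Let $\rho:=\frac1{2n}$ and let $N$ be a large constant. Choose intervals $[s_k,t_k]$, $k=1,\dots,n$, with $D(s_k,t_k)\ge3N$ and $2t_k\le s_{k-1}$, where $s_0:=s$ and $s_n\ge2a$. On the $k$th interval take a $\frac CN$-path $z_k$ which follows, with error at most $\frac\rho{2n}$, the segment from $-\rho e_k$ to $\rho e_k$ and back to $0$. By Brouwer's fixed point theorem, the Minkowski sum of the images of $z_1,\dots,z_n$ contains $\overline B_{\rho/2}$.

Let $F_k$ be a finite subset of the image of $z_k$. Define $u_0:=u$ and $u_k:=\min_{h\in F_k}u_{k-1}(\cdot+h)$. These are superminimizers in $B_9$, so Lemma~\ref{lem:chain} gives
\[
|\{x\in B_2:u_{k-1}(x)\ge s_{k-1},\ u_k(x)<s_k\}|\le C/N .
\]
We add these estimates and let the sets $F_k$ increase to dense subsets of the paths. This gives a countable set $F$ with $\overline B_{\rho/2}\subset\overline F$ such that, apart from a set of measure $C/N$, every $x\in B_2$ with $u(x)\ge s$ satisfies $u(x+h)\ge2a$ for all $h\in F$.

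Let $G$ be the set of points of $B':=B(y,\frac\rho4)$ with the latter property. The continuous function $h\mapsto|(G+h)\cap E_{2a}\cap B'|$ vanishes on $F$ and outside $B_{\rho/2}$, hence everywhere. Its integral is $|G|\,|E_{2a}\cap B'|$, so $|G|=0$. Thus $|B'\setminus E_s|\le C/N\le\frac12|B'|$.
\end{proof}

It remains to estimate the superlevel sets.

\begin{proposition}\label{prop:tail}
If $[s,t]\subset[a,b]$ and $|E_s\cap B_2|\ge c_0$, then $|\{u\ge t\}\cap B_1|\le Ce^{-cD(s,t)}$.
\end{proposition}

\begin{proof}
Let $D(\lambda,\lambda')\ge3N$. Corollary~\ref{cor:follow} for the segment from $h$ to $0$ and Lemma~\ref{lem:chain} give
\begin{equation}\label{eq:shift}
|\{x\in B_R:u(x)\ge2\lambda',\ u(x+h)<\lambda\}|\le\frac{C|h|}{Nd^q}\,Y(R',\lambda),
\end{equation}
provided that $R+(1+\frac5N)|h|+d\le R'\le8$. We also have
\begin{equation}\label{eq:Y}
Y(R,\mu)\le|\{u\ge2\lambda'\}\cap B_R|+C(\lambda'/\mu)^\alpha .
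\end{equation}
Let $y_0$ be a small constant, $y_{j+1}:=y_j^{1+1/(2n)}$ and $R_j:=1+2^{-j}$. We construct increasing levels $\lambda_j$ with
\begin{equation}\label{eq:induction}
Y(R_j,\lambda_j)\le y_j\qquad\text{and}\qquad D(s,\lambda_j)\le C\log\tfrac1{y_j}.
\end{equation}
We may assume that $D(s,t)$ is large. Integrating \eqref{eq:shift} with $\lambda=s$, $R=2$, $d=1$ and $N\ge20$ over $h\in B_4$, we get $|\{u\ge2\lambda'\}\cap B_2|\le C/N$ when $D(s,\lambda')=3N$. For large $N$, this and \eqref{eq:Y} give $\lambda_0\le t$.

Suppose that $\lambda_j\le t$ has been found and that $D(\lambda_j,\lambda')=3$ for some $\lambda'\le t$. We average \eqref{eq:shift} with $N=1$, $R=R_{j+1}$, $R'=R_j$ and $d=2^{-j-2}$ over $h$ in the ball of measure $2y_j$. For small $y_0$ its radius is at most $d/6$. Since $|\{u\ge\lambda_j\}\cap B_{R_j}|\le y_j$, each $x$ satisfies $u(x+h)<\lambda_j$ for at least half of these $h$. Hence
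\[
|\{u\ge2\lambda'\}\cap B_{R_{j+1}}|\le C2^{jq}y_j^{1+1/n}\le\tfrac12y_{j+1},
\]
again for small $y_0$. By \eqref{eq:Y}, the level $\lambda_{j+1}:=C\lambda'y_{j+1}^{-1/\alpha}$ satisfies the first inequality in \eqref{eq:induction}. By \eqref{eq:D}, the distance has increased by at most $C\log\frac1{y_{j+1}}$. These increments grow geometrically, which gives the second inequality.

The construction stops at an index $j$ for which $D(\lambda_j,t)<3$ or $\lambda_{j+1}>t$. In both cases $D(s,t)\le C\log\frac1{y_j}$, while $|\{u\ge t\}\cap B_1|\le y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that
\[
|\{u\ge t\}\cap B_1|\le C^\Lambda e^{-cD(a,t)}\qquad\text{for }t\in[a,b].
\]
This is trivial if $D(a,t)\le C\Lambda$. Otherwise, choose $s\le t$ with $D(a,s)=C\Lambda$ and combine Propositions~\ref{prop:point} and~\ref{prop:tail} with \eqref{eq:D}. Integrating the distribution function, we obtain \eqref{eq:main} with right-hand side $C^\Lambda$.

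Let finally $n=2$ and let $u$ be a minimizer. Suppose that $t\le b$ and that $D(a,t)$ equals a large constant. As in Case~2 above, take a path on $[2a,\frac t2]$ which traces two closed loops near $\partial B_3$, one after the other, and fix $x\in B_1\setminus X$. The argument of Case~2 shows that $u\le2a$ at some point of the first translated loop. By Lemma~\ref{lem:chain}, $u<t$ on the whole second one. Testing with $-(u-t)_+\chi_G$, where $G$ now belongs to the second loop, we get $u\le t$ a.e.\ in $B_1$. This proves the last claim.
\end{proof}

\section{Optimality}\label{sect:optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(1)}]
Let $t_k:=2^{-k}b$ and let $m$ be the index with $a\le t_m<2a$. We sample a nearly optimal step function at a suitable point of each interval $[t_k,2t_k]$, $1\le k\le m$. By \eqref{eq:Q}, this gives unit vectors $\nu_k$ with
\begin{equation}\label{eq:nu}
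\sum_k\omega_{t_k}(\nu_k)+\sum_k|\nu_{k+1}-\nu_k|\le CD(a,b).
\end{equation}
Set $\nu:=\nu_1$, or take any unit vector if $m=0$. The direct method gives a minimizer $u$ of the $\Psi$-energy in $b(x\cdot\nu)_++W_0^{1,p}(B_1)$. By Jensen's inequality, truncation with the affine functions $0$, $b$ and $b\,x\cdot\nu$ does not increase the energy. So we may assume that $b(x\cdot\nu)_+\le u\le b$.

Suppose that $u\le2t_k$ in $B_1\cap\Pi$, where $\Pi=\{x\cdot\nu_k<-d_k\}$ and $B_1\cap\Pi\subset\{x\cdot\nu<0\}$. This is true for $k=1$ with $d_1=0$. Extend $u$ by zero to $\Pi$. A competitor $v\le u$ can be replaced by $v_+$, which differs from $u$ only in $B_1$. Hence $2t_k-u$ is a non-negative superminimizer in $\Pi$.

Let $A>1$ and $Q:=AQ_{t_k/A}$. If $y$ is a Lebesgue point with $u(y)>t_k$ and $y+Q\subset\Pi$, then Lemma~\ref{lem:density}, rescaled by the factor $A$, gives
\[
c|Q|\le|\{u>0\}\cap(y+Q)|\le|B_1\cap(y+Q)|\le\tfrac nA|Q| .
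\]
The last step holds because $Q$ is symmetric and convex and contains a vector of length $A$. For $A:=2n/c$ this is impossible. Therefore $u\le t_k$ where $x\cdot\nu_k<-d_k-C\omega_{t_k}(\nu_k)$, and we can continue with
\[
d_{k+1}:=d_k+C\omega_{t_k}(\nu_k)+|\nu_{k+1}-\nu_k| .
\]
After $m$ steps the claim follows from \eqref{eq:nu}.
\end{proof}

In the next construction the level curves of $u$ in the $(x_1,x_2)$-plane are ellipses whose two axes shrink in turn. Each axis stays almost constant long enough to contribute to $D$. The flux which enters an ellipse leaves in the $x_3$-direction.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(2)}]
\textbf{The growth function.} Let $p:=\frac43$, $T_0:=1$ and $T_{j+1}:=T_je^{-1/T_j}$. For $i=1,2$ and $t\in[T_{j+1},T_j]$, set
\[
\beta_i(t):=\begin{cases}\frac12&\text{if $i+j$ is odd},\\[2pt] \frac12\max\{t/T_j,\,T_{j+1}/t\}&\text{if $i+j$ is even},\end{cases}
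\]
and $w_i(t):=\exp\big(-\int_t^1\beta_i(\tau)\frac{d\tau}\tau\big)$. Set $w_i(t):=1$ if $t\ge1$ or $i\ge3$. The functions $\beta_i$ are continuous with $|t\beta_i'|\le\beta_i$, and $t^{1/2}\le w_i\le1$ on $(0,1]$. If $i+j$ is even, then $w_i$ varies by at most the factor $e$ on $[T_{j+1},T_j]$.

Define $f_i$ by $f_i(t/w_i(t))=t^p$. Its logarithmic derivative lies in $[p,2p]$, so
\[
\Psi(\xi):=\sum_{i=1}^n\int_0^{|\xi_i|}f_i(\tau)\frac{d\tau}\tau
\]
is a growth function with $q=2p$. It satisfies $\psi(t)\approx t^p$ and $\omega_t(\xi)\approx\max_iw_i(t)|\xi_i|$.

Consider a step function $\nu$ on $[T_{j+2},T_j]$. If its variation is less than $\frac1{2\sqrt n}$, then one coordinate satisfies $|\nu_i|\ge\frac1{2\sqrt n}$ throughout. For $k=j$ or $k=j+1$ we have $w_i\ge cT_k^{1/2}$ on $[T_{k+1},T_k]$, an interval of logarithmic length $1/T_k$. Hence $D(T_{j+2},T_j)\ge c$, and $D(T_{2j},1)\ge cj$ by restriction of step functions. Since $1/T_{j+1}\le e^{2/T_j}$, we conclude that $D(a,1)\ge c\log^*\frac1a$ for small $a$.

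\textbf{The function $u$.} The map
\[
Z(t,\vartheta):=(w_1(t)\cos\vartheta,\ w_2(t)\sin\vartheta),\qquad0<t<1,
\]
gives $C^1$ coordinates in the punctured unit disc. Define $u(x):=t$ when $(x_1,x_2)=Z(t,\vartheta)$, and $u:=0$ when $x_1=x_2=0$. Set
\[
\ell:=2(\beta_1\cos^2\vartheta+\beta_2\sin^2\vartheta)\qquad\text{and}\qquad\lambda:=t/\ell,
\]
where functions without an argument are evaluated at $t$. The Jacobian of $Z$ and the gradient of $u$ are
\[
J=\frac{w_1w_2}{2\lambda},\qquad\nabla u=2\lambda\Big(\frac{\cos\vartheta}{w_1},\frac{\sin\vartheta}{w_2},0,\dots,0\Big).
\]
We give the estimates for $t\in[T_{j+1},T_j]$ with $j$ even; for odd $j$ the two coordinates change roles. Then $\max\{\cos^2\vartheta,2\beta_2\}\le\ell\le1$, so $t\le\lambda\le T_j$. Consequently
\begin{equation}\label{eq:w}
w_1(\lambda)=\ell^{-1/2}w_1\qquad\text{and}\qquad w_2(\lambda)\approx w_2 .
\end{equation}
It follows that $\|\nabla u\|_\lambda\approx\max\{\ell^{-1/2}|\cos\vartheta|,|\sin\vartheta|\}\approx1$. Thus $\Psi(\nabla u)\approx\lambda^p\le1$, and $u$ is Lipschitz.

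\textbf{The flux.} We construct a divergence-free field $\sigma$ in $B_1$ with
\begin{equation}\label{eq:sigma}
\sigma\cdot\nabla u=\lambda^p\qquad\text{and}\qquad|\sigma_i|\le C\lambda^{p-1}w_i(\lambda).
\end{equation}
Let $P:=J\lambda^p$ and
\[
g(t):=\frac{\int_0^{2\pi}\partial_tP\,d\vartheta}{\int_0^{2\pi}J\,d\vartheta},\qquad S(t,\vartheta):=\int_0^\vartheta(gJ-\partial_tP)\,d\vartheta' .
\]
The last integrand is even and $\pi$-periodic with mean zero, so $S$ vanishes at the multiples of $\frac\pi2$. Set
\[
(\sigma_1,\sigma_2):=\frac{P\,\partial_tZ+S\,\partial_\vartheta Z}J,\qquad\sigma_3:=-x_3\,g(t),
\]
and $\sigma_i:=0$ for $i>3$. Then $\sigma\cdot\nabla u=\lambda^p$. The divergence of $(\sigma_1,\sigma_2)$ is $(\partial_tP+\partial_\vartheta S)/J=g$, so $\divop\sigma=0$ in $\{u>0\}$ in the sense of distributions.

Since $|t\,\partial_t\ell|\le\ell$, we have
\[
|\partial_tP|\le CP/t\le Cw_1w_2t^{p-2}|\cos\vartheta|^{2-2p}.
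\]
This is integrable in $\vartheta$ because $p<\frac32$. As $\int J\,d\vartheta\approx w_1w_2/t$, we get $|g|\le Ct^{p-1}\le C\lambda^{p-1}$, which is \eqref{eq:sigma} for $i=3$. Integration from the nearest zero of the cosine gives $|S|\le Cw_1w_2t^{p-2}\ell^{3/2-p}$, that is, $|S|/J\le C\lambda^{p-1}\ell^{-1/2}$. Moreover,
\[
|\partial_tZ_1|\le\frac{w_1}{\lambda\ell^{1/2}},\quad|\partial_tZ_2|\le\frac{w_2}\lambda,\quad|\partial_\vartheta Z_1|\le w_1,\quad|\partial_\vartheta Z_2|\le\ell^{1/2}w_2 .
\]
With \eqref{eq:w}, this proves \eqref{eq:sigma} for $i=1,2$. In particular $\sigma$ is bounded, so it is also divergence-free across the set $\{u=0\}$, which has codimension two.

\textbf{The integrand.} Choose a constant $\epsilon>0$ with $\epsilon\Psi(\nabla u)\le\frac12\lambda^p$ and define
\[
\Phi(x,\xi):=\max\big\{\epsilon\Psi(\xi),\ |\sigma(x)\cdot\xi|-\tfrac12\lambda(x)^p\big\}.
\]
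By \eqref{eq:sigma}, $|\sigma\cdot\xi|\le C\lambda^p\|\xi\|_\lambda$. If the second entry is positive, then $\|\xi\|_\lambda\ge c$, and so $\lambda^p\|\xi\|_\lambda\le C\Psi(\xi)$. Thus $\epsilon\Psi\le\Phi\le C\Psi$. Furthermore, $\Phi(x,\xi)\ge\sigma\cdot\xi-\frac12\lambda^p$ with equality at $\xi=\nabla u$. So $\sigma$ is a bounded divergence-free subgradient of $\Phi(x,\cdot)$ at $\nabla u$, and $u$ is a minimizer. Dividing $\Phi$ by a constant completes the proof.
\end{proof}

The example can be moved from the levels $[a,1]$ to the levels $[1,\frac1a]$ by passing to $u/a$ and $\Phi(x,a\xi)/\psi(a)$. These integrands satisfy (A1) with a constant independent of $a$.

\begin{proof}[Proof of Corollary~\ref{cor:smp}]
(1) Let $B_{10r}\subset\Omega$ and $\essinf_{B_r}u=0$. Suppose that $|\{u\ge rb\}\cap B_r|>0$ for some $b>0$. Then Theorem~\ref{thm:main} gives $D(a,b)\le C\log^*\kappa(a)+C'$ for all $a<b$, with $C'$ independent of $a$. In the plane it gives $D(a,b)\le C'$. By \eqref{eq:Q}, $\kappa(a)\le\kappa(1)/a$ for $a\le1$, so this contradicts the assumption. Hence $u=0$ a.e.\ in $B_r$, and the principle follows by connectedness. The negative statement is Theorem~\ref{thm:sharp}(2).

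(2) If $\kappa\le\kappa_0$, then $D(a,b)\ge\frac1{\kappa_0}\log\frac ba$. The inequality follows from \eqref{eq:main} as $b\to\infty$ and $ra\searrow\essinf_{B_r}u$. If $\kappa(a_j)\to\infty$, set $b_j:=\kappa(a_j)^{1/2}a_j$. Taking for $\nu$ the longest direction of $K_{a_j}$, we find that $D(a_j,b_j)\le\kappa(a_j)^{-1/2}\to0$. For large $j$, the minimizers from Theorem~\ref{thm:sharp}(1) have infimum at most $2a_j$ in $B_{1/10}$ and exceed $b_j/20$ on a fixed portion of this ball. Since $b_j/a_j\to\infty$, the inequality fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BarCM15} P.\ Baroni, M.\ Colombo and G.\ Mingione: Harnack inequalities for double phase functionals, \emph{Nonlinear Anal.} 121 (2015), 206--222.

\bibitem{BenHHK21} A.\ Benyaiche, P.\ Harjulehto, P.\ H\"ast\"o and A.\ Karppinen: The weak Harnack inequality for unbounded supersolutions of equations with generalized Orlicz growth, \emph{J.\ Differential Equations} 275 (2021), 790--814.

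\bibitem{BerCM06} S.\ Bertone, A.\ Cellina and E.\ Marchini: On Hopf's lemma and the strong maximum principle, \emph{Comm.\ Partial Differential Equations} 31 (2006), 701--733.

\bibitem{ByuK} S.-S.\ Byun and H.\ Kim: Harnack inequality for anisotropic fully nonlinear equations with nonstandard growth, arXiv:2604.07783.

\bibitem{Cel02} A.\ Cellina: On the strong maximum principle, \emph{Proc.\ Amer.\ Math.\ Soc.} 130 (2002), 413--418.

\bibitem{ChlGSW21} I.\ Chlebicka, P.\ Gwiazda, A.\ \'Swierczewska-Gwiazda and A.\ Wr\'oblewska-Kami\'nska: \emph{Partial Differential Equations in Anisotropic Musielak--Orlicz Spaces}, Springer, Cham, 2021.

\bibitem{Cia00} A.\ Cianchi: Local boundedness of minimizers of anisotropic functionals, \emph{Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} 17 (2000), 147--168.

\bibitem{CiaGS} S.\ Ciani, M.\ Galeotti and I.\ Skrypnik: The weak Harnack inequality and the rigidity of the anisotropic Trudinger's equation, arXiv:2607.26695.

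\bibitem{EvaG15} L.\ C.\ Evans and R.\ F.\ Gariepy: \emph{Measure Theory and Fine Properties of Functions}, revised edition, CRC Press, Boca Raton, 2015.

\bibitem{Gia87} M.\ Giaquinta: Growth conditions and regularity, a counterexample, \emph{Manuscripta Math.} 59 (1987), 245--248.

\bibitem{HarH19} P.\ Harjulehto and P.\ H\"ast\"o: \emph{Orlicz Spaces and Generalized Orlicz Spaces}, Lecture Notes in Math.\ 2236, Springer, Cham, 2019.

\bibitem{HarHT17} P.\ Harjulehto, P.\ H\"ast\"o and O.\ Toivanen: H\"older regularity of quasiminimizers under generalized growth conditions, \emph{Calc.\ Var.\ Partial Differential Equations} 56 (2017), article 22.

\bibitem{Has23} P.\ H\"ast\"o: A fundamental condition for harmonic analysis in anisotropic generalized Orlicz spaces, \emph{J.\ Geom.\ Anal.} 33 (2023), article 7.

\bibitem{HasO22} P.\ H\"ast\"o and J.\ Ok: Regularity theory for non-autonomous partial differential equations without Uhlenbeck structure, \emph{Arch.\ Ration.\ Mech.\ Anal.} 245 (2022), 1401--1436.

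\bibitem{Jul15} V.\ Julin: Generalized Harnack inequality for nonhomogeneous elliptic equations, \emph{Arch.\ Ration.\ Mech.\ Anal.} 216 (2015), 673--702.

\bibitem{Lie91} G.\ Lieberman: The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations, \emph{Comm.\ Partial Differential Equations} 16 (1991), 311--361.

\bibitem{Mos61} J.\ Moser: On Harnack's theorem for elliptic differential equations, \emph{Comm.\ Pure Appl.\ Math.} 14 (1961), 577--591.

\bibitem{SavSY} M.\ Savchenko, I.\ Skrypnik and Y.\ Yevgenieva: A note on the weak Harnack inequality for unbounded minimizers of elliptic functionals with generalized Orlicz growth, arXiv:2304.04499.

\end{thebibliography}

\end{document}
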